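\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Qcat}{Qcat}
\DeclareMathOperator{\Mcat}{Mcat}
\DeclareMathOperator{\Acat}{Acat}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}

\begin{document}
\title[$LS$-category of moment-angle complexes]
{$LS$-category of moment-angle complexes and the failure of Ganea's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

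\subjclass[2020]{Primary 55M30, 57S12, Secondary 55Q15, 55Q25, 55P35}
\keywords{moment-angle complex, Lusternik-Schnirelmann category, Ganea's
conjecture, Hopf invariant, Whitehead product}

\begin{abstract}
We show that Ganea's conjecture fails for moment-angle complexes. For every
$m\geq 2$ we construct a simplicial complex $K$ such that $\zk$ and all the
products $\zk\times S^r$ have Lusternik-Schnirelmann category $m+1$. In fact the
product inequality is strict for $\zk\times B$ whenever $B$ is not contractible.
It follows that the category of a moment-angle complex cannot be computed by
category weight in any cohomology theory, nor by the stable invariant $\Qcat$.
The obstruction is a sum of Whitehead products that equals a $p$-th power in mod
$p$ loop space homology, and $p$ can be any prime. The same examples show that
Hess's theorem on module category does not extend to positive characteristic.
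\end{abstract}
\maketitle

\section{Introduction}

The \emph{Lusternik-Schnirelmann category} $\cat(X)$ is the least $k$ for which
$X$ is a union of $k+1$ open sets whose inclusions into $X$ are nullhomotopic. It
satisfies the product inequality $\cat(X\times B)\leq\cat(X)+\cat(B)$, and
Ganea~\cite{Ga} asked whether equality always holds when $B$ is a sphere. For
simply connected rational spaces it does. Hess~\cite{He} proved that their
category equals a linear invariant, the module category of Halperin and
Lemaire~\cite{HL}, and Jessup~\cite{Je} proved Ganea's formula for that invariant.
Integrally the conjecture was disproved by Iwase~\cite{Iw1,Iw2}, using elements in
the homotopy groups of spheres that are killed by suspension.

This paper concerns the moment-angle complexes $\zk=(D^2,S^1)^K$. The problem of
reading $\cat(\zk)$ from the simplicial complex $K$ was taken up by Beben and
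Grbi\'c~\cite{BG}. They solved it for spheres of dimension at most two, and for a
class of spheres assembled from these by joins and connected sums. There the
category is the cup length, and so it is governed by the Koszul homology of the
Stanley-Reisner ring. Vylegzhanin~\cite{Vy} then solved the problem for flag
complexes, where the category is attained by a Toomer invariant. Iriye and
Yano~\cite{IY} had shown that ordinary cohomology does not suffice in general, by
finding a Golod complex whose moment-angle complex is not a suspension.

One could still hope for a general formula in terms of generalised cohomology, or
of the stable homotopy theory of the full subcomplexes $K_J$. Indeed, $\zk$ is
built from the layers $\Sigma^{|J|+1}|K_J|$ of its fat wedge filtration~\cite{IK}.
Each of these is $|J|$-connected and of dimension less than $2|J|$, which leaves
no apparent room for Iwase's unstable elements. A formula of this kind would give
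Ganea's equality $\cat(\mathcal Z_{K\ast S^0})=\cat(\zk)+1$. We show that the
equality is false.

\begin{theorem}\label{TMain}
Let $p$ be a prime and $m\geq2$. There is a simplicial complex $K=K(p,m)$ such
that $\cat(\zk)=m+1$ and
\[
\cat(\zk\times B)\leq m+\cat(B)
\]
for every connected $CW$-complex $B$ with $\cat(B)\geq1$. In particular,
\[
\cat(\zk\times S^r)=\cat(\zk)\qquad\text{for all }r\geq1.
\]
Given $k$, the complex $K$ can be taken to be $k$-neighbourly.
\end{theorem}

Since $\mathcal Z_{K\ast L}=\zk\times\mathcal Z_L$, this has a combinatorial
consequence.

\begin{corollary}\label{CJoin}
For $K=K(p,m)$ and every simplicial complex $L$ other than a simplex,
$\cat(\mathcal Z_{K\ast L})<\cat(\zk)+\cat(\mathcal Z_L)$. If $L$ is the boundary
of a simplex, then $\cat(\mathcal Z_{K\ast L})=\cat(\zk)$.
\end{corollary}

The next theorem locates the failure, and shows the role of the prime. Here
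$\Qcat$ is the stable category of Scheerer, Stanley and Tanr\'e~\cite{SST}, while
$\Mcat$ and $\Acat$ are the module and algebra categories of~\cite{HL}.

\begin{theorem}\label{TStable}
Let $K=K(p,m)$.
\begin{itemize}
\item[(1)] Every non-zero class in every generalised cohomology theory of $\zk$
has category weight at most $m$, and $\Qcat(\zk)=m$.
\item[(2)] $\Mcat(\zk;\Fp)=m$ and $\Acat(\zk;\Fp)=m+1$.
\end{itemize}
\end{theorem}

Thus the linear and multiplicative notions of category, which agree rationally by
Hess's theorem, differ over every $\Fp$. Part (2) conflicts with statements of
Ndombol~\cite{Nd1,Nd2}; see Remark~\ref{RNd}.

The idea is as follows. Let $Y$ be the subspace of a product of $n=p(m+1)$
spheres in which at most $m$ coordinates are away from the basepoint. The higher
Whitehead products that attach the next cells of the product assemble into one
element $w$, the curvature of a truncated twisting cochain. By Jacobson's formula
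$w^p$ is, modulo $p$, a sum of ordinary Whitehead products. Killing it raises the
category. On the other hand the Bianchi identity implies that the linear part of
its Hopf invariant can be cancelled, and the rest is lost on suspension.

Section 2 collects general bounds. In Section 3 we realise complements of certain
subsets of products of spheres as moment-angle complexes, up to a wedge summand
that is a suspension. Section 4 builds the example and proves
Theorem~\ref{TMain}. Section 5 contains the remaining proofs. We note two limits
of the result: our complexes $K$ are not shown to be spheres, so the question
remains open for moment-angle manifolds, and the gap that we obtain between
$\Qcat$ and $\cat$ is one.

\section{Preliminary}

Spaces are based and have the homotopy type of $CW$-complexes, and $B/A$ denotes a
mapping cone. A \emph{$k$-cone} is a space obtained from a point by $k$ successive
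cone attachments; it has category at most $k$.

We recall the following from~\cite{CLOT}. The \emph{Ganea fibration}
\[
F_m(A)\stackrel{\iota}{\longrightarrow}G_m(A)\stackrel{\pi}{\longrightarrow}A
\]
is the $(m+1)$-fold fibrewise join of the path fibration. Its fibre is the join of
$m+1$ copies of $\Omega A$, on which $\Omega A$ acts diagonally. One has
$G_1(A)\simeq\Sigma\Omega A$ and $G_{k+1}(A)\simeq G_k(A)\cup CF_k(A)$, and
$\cat(A)\leq m$ if and only if $\pi$ has a homotopy section. The adjoint
$\sigma\colon\Omega A\to\Omega G_m(A)$ of the inclusion of $G_1(A)$ is a right
inverse of $\Omega\pi$. It is an $H$-map when $m\geq2$~\cite{St}.

Let $s$ be a section, and let $\varphi\colon V=\Sigma V'\to A$ have adjoint
$\varphi^\flat\colon V'\to\Omega A$. Put
$\tilde\varphi=\Sigma\varphi^\flat\colon V\to G_1(A)$. The \emph{Hopf invariant}
$H_s(\varphi)\colon V\to F_m(A)$ of~\cite{BH,Iw2} is the unique homotopy class with
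\[
s\circ\varphi\simeq\iota\circ H_s(\varphi)+\tilde\varphi .
\]
It is natural for maps that commute with the sections up to homotopy.

\subsection{Some general bounds}

The upper bound comes from Iwase's argument~\cite{Iw2}, which we give for a
general second factor.

\begin{lemma}\label{LIwase}
Let $m\geq2$, let $A$ and $V$ be simply connected, and put $X=A\cup_\varphi CV$.
If $\Sigma H_s(\varphi)$ is nullhomotopic, then $\cat(X\times B)\leq m+k$ for every
connected $B$ with $\cat(B)=k\geq1$.
\end{lemma}

\begin{proof}
Write $H=H_s(\varphi)$, $F=F_m(A)$, and
\[
G^+=G_m(A)\cup_{\tilde\varphi}CV,\qquad G^\sharp=G^+\cup_{\iota H}CV,\qquad
G^{++}=G^+\cup_\iota CF.
\]
Attaching $CV$ at the second stage shows that $G^+$ is an $m$-cone. There are maps
$G^\sharp\to G^{++}\to X$. The first is induced by $H$. The second is $\pi$ on
$G_m(A)$, the identity on $CV$, and constant on $CF$. The section $s$ extends to a
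map $X\to G^\sharp$ such that the composite $X\to X$ induces the identity on the
homology of $A$ and of $X/A$. This composite is therefore a homotopy equivalence.

Let $B_k=G_k(B)=B_{k-1}\cup CL$, where $L=F_{k-1}(B)$. Then
$G^\sharp\times B_k\to X\times B$ has a right homotopy inverse, and
\[
G^\sharp\times B_k=(G^\sharp\times B_{k-1}\cup G^+\times B_k)\cup C(V\ast L).
\]
The bracket maps to $E=G^{++}\times B_{k-1}\cup G^+\times B_k$, which is an
$(m+k)$-cone by the product filtration. The resulting attaching map
$V\ast L\to E$ factors through $H\ast 1\simeq\Sigma H\wedge1$, so it is
nullhomotopic. Hence $X\times B$ is dominated by $E\vee\Sigma(V\ast L)$.
\end{proof}

Hopf invariants are computed in homology as follows. Take coefficients in a field.
Let $U=H_*(\Omega A)$, with augmentation $\varepsilon$ and augmentation ideal
$\bar U$, and let
\[
M=\Sigma^{-1}\tilde H_*(F_m(A))\cong\Sigma^{m-1}\bar U^{\otimes(m+1)}.
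\]
This is a $U$-module through the diagonal.

\begin{lemma}\label{LCrossed}
Let $m\geq2$. A section $s$ determines a natural linear map $h\colon U\to M$ such
that
\[
h(ab)=a\cdot h(b)+h(a)\varepsilon(b),
\]
and such that $H_s(\varphi)$ induces $h\circ\varphi^\flat_*$ on reduced homology,
up to the shift.
\end{lemma}

\begin{proof}
Define $\eta\colon\Omega A\to\Omega F_m(A)$ by
$\Omega\iota\circ\eta\simeq\Omega s\cdot\sigma^{-1}$. Then $\eta\circ\varphi^\flat$
is adjoint to $H_s(\varphi)$. Let $h$ be $\eta_*$ followed by the homology
suspension. As $\Omega s$ and $\sigma$ are $H$-maps, and $\Omega\iota$ has a left
homotopy inverse, we have
\[
\eta(\gamma\gamma')\simeq
\bigl(s(\gamma)\,\eta(\gamma')\,s(\gamma)^{-1}\bigr)\cdot\eta(\gamma)
\]
as maps on $\Omega A\times\Omega A$. Conjugation through $s$ is the loop of the
holonomy action on the fibre. The homology suspension kills products of classes of
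positive degree. The formula follows.
\end{proof}

For the lower bound we use a covering trick that goes back to Kolmogorov and
Ostrand~\cite{Os}.

\begin{lemma}\label{LCompress}
If $X$ is a finite complex with $\cat(X)\leq m$, then every map
$f\colon X\to A_1\times\cdots\times A_n$ to a product of connected spaces is
homotopic to one that has at each point at most $m$ coordinates away from the
basepoint.
\end{lemma}

\begin{proof}
Let $0=c_0\leq c_1\leq\cdots\leq c_{m+1}=1$ be the partial sums of a partition of
unity subordinate to a categorical cover. Choose disjoint open intervals
$I_1,\dots,I_n\subset(0,1)$ and points $b_i\in I_i$. The open set where no $c_j$
equals $b_i$ is the disjoint union of the sets $\{c_j<b_i<c_{j+1}\}$. So $f_i$ is
nullhomotopic on it. Hence $f_i$ can be deformed to be constant on the smaller
closed set where no $c_j$ lies in $I_i$. Each point lies outside at most $m$ of
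these closed sets.
\end{proof}

\subsection{The stable range}

Throughout, $N$ is a large integer, and $O(1)$ is a quantity bounded independently
of $N$. By Freudenthal's theorem, a finite spectrum with cells in dimensions
$kN+O(1)$, $k\geq1$, is represented by a suspension space. Stable maps between
such spaces desuspend uniquely.

\begin{lemma}\label{LCone}
Let $A\subset B$ be $(N-O(1))$-connected spaces of finite homotopy type, with
$H^*(B,A;\mathbb Z)$ concentrated in degrees $kN+O(1)$, where $k\geq1$. Let $\Phi$
be the homotopy fibre of the inclusion. Then $\Phi$ is $(kN-O(1))$-connected and
$\Sigma\Phi\to B/A$ is $((k+1)N-O(1))$-connected. There is a map $V\to\Phi$ from a
finite suspension such that $\Sigma V\simeq B/A$ and $B\simeq A\cup CV$.
\end{lemma}

\begin{proof}
The connectivity statements are the Hurewicz and Blakers-Massey theorems. Write
$B/A\simeq\Sigma V$ and lift $V\to\Omega(B/A)$ to $\Phi$. The induced map
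$A\cup CV\to B$ is a homology isomorphism.
\end{proof}

\section{Moment-Angle Complexes}

For a simplicial complex $K$ on a vertex set $J$, the moment-angle complex $\zk$
is a deformation retract of the complement in $\C^J$ of the subspaces
$\{z_j=0\text{ for }j\in\tau\}$, $\tau\notin K$~\cite{BP}. We compare it with more
flexible complements.

\subsection{Systems and their complements}

\begin{definition}
A \emph{system} $Q$ in $\R^d$ is a family of compact semialgebraic sets
$Q_S\subset(\R^d)^S$, indexed by the non-empty $S\subseteq[n]$. For $N\geq d$
regard $\R^d\subset\R^N\cup\{\infty\}=S^N$, and put
\[
X=X(Q,N)=\{x\in(S^N)^n\mid (x_i)_{i\in S}\notin Q_S\text{ for all }S\}.
\]
\end{definition}

Let $X_S\subseteq X$ consist of the points with $x_i=\infty$ for $i\notin S$, and
let $X_{<S}=\bigcup_{S'\subsetneq S}X_{S'}$. Let $X_S^\fr\supseteq X_S$ be defined
in the same way with $Q_S$ replaced by $\emptyset$. By general position these
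spaces are $(N-O(1))$-connected. Setting $x_i=\infty$ defines commuting
retractions $\rho_i$ of $X$.

Choose a cube $C\subset\R^d$ with $Q_S\subseteq C^S$ for all $S$, and put
\[
D_S=\bigcup_{\emptyset\neq S'\subsetneq S}Q_{S'}\times C^{S\sm S'},\qquad
\wh Q_S=Q_S\cup D_S.
\]
The homotopy type of the pair $(\wh Q_S,D_S)$ depends neither on $C$ nor on $N$.
Take a ball in $\R^N$ with $C$ in its interior. The points of $X_S$ that have a
coordinate outside the open ball deform onto $X_{<S}$. Excision and Alexander
duality in a product of such balls, in the stable form of~\cite{DP}, give
\begin{equation}\label{EDual}
X_S/X_{<S}\simeq\Sigma^{N|S|}\D(C^S/\wh Q_S),\qquad
X_S^\fr/X_S\simeq\Sigma^{N|S|}\D(\wh Q_S/D_S),
\end{equation}
where $\D$ is the Spanier-Whitehead dual. In particular
\[
H_i(X_S,X_{<S})\cong\tilde H^{N|S|-1-i}(\wh Q_S).
\]
These identifications are natural for inclusions of systems. Under them the
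boundary map $H_{*+1}(X^\fr_S,X_S)\to H_*(X_S,X_{<S})$ is the restriction
$H^*(\wh Q_S,D_S)\to\tilde H^*(\wh Q_S)$.

\subsection{Realising a system}

We replace $Q$ by a union of products of coordinate spheres. This creates new
homology, but thickening the sets more as $|S|$ grows makes that homology split
off. The duplication of vertices below is modelled on the simplicial wedge
construction~\cite{BBCG}.

\begin{proposition}\label{PRealise}
Let $Q$ be a system. For all sufficiently large odd $N$ there are a simplicial
complex $K$ and a simply connected suspension $W$ with
\[
\zk\simeq X(Q,N)\vee W.
\]
Every missing face of $K$ has at least $N/2-O(1)$ vertices.
\end{proposition}

\begin{proof}
\emph{Step 1: the complex $K$.} Use the maximum norm, and let $N_\eta(\wh Q_S)$ be
the closed $\eta$-neighbourhood in $C^S$. By semialgebraic triviality~\cite{BCR}
there is $\delta>0$ such that $N_\eta(\wh Q_S)$ deformation retracts onto
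$\wh Q_S$ for all $S$ and all $\eta\leq2n\delta$. Choose a finite set
$\Gamma_0\subset C$ and a partition of unity $(\mu_c)_{c\in\Gamma_0}$ on $C$, with
$\mu_c$ supported in the $\delta$-ball about $c$. Put
$\Gamma=\Gamma_0\times[2n]$. For $y\in C$ and $1\leq k\leq2n$ let
\[
\tau_k(y)=\{(c,l)\in\Gamma\mid\|c-y\|\leq k\delta,\ l\leq k\}.
\]
Write $S(\tau)$ for the unit sphere of $\C^\tau$, and define
\[
R_S=\bigcup_{y\in\wh Q_S}\ \prod_{i\in S}S(\tau_{2|S|}(y_i))\ \subseteq\ S(\Gamma)^S.
\]
This is a finite union.

Let $I\supset\Gamma$ be a set with $(N+1)/2$ elements, and let $I_1,\dots,I_n$ be
disjoint copies of it. Let $K$ be the complex on $I_1\sqcup\dots\sqcup I_n$ whose
non-faces are the sets that contain some $I_i$ or some
\[
\bigsqcup_{i\in S}\bigl(I_i\sm\tau_{2|S|}(y_i)\bigr),\qquad y\in\wh Q_S.
\]
Normalising each block of coordinates shows that $\zk$ is homotopy equivalent to
the set of $z\in S(I)^n$ with $(z_i)_{i\in S}\notin R_S$ for all $S$.

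Define $\beta\colon S(\Gamma)\to C$ by $\beta(z)=\sum|z_{c,l}|^2c$. Embed
$S(\Gamma)$ in the cube $C'=C\times[-1,1]^{2|\Gamma|}$ by
$z\mapsto(\beta(z),z)$. For large $N$, any two smooth embeddings of $S(\Gamma)$ in
$S^N$ are isotopic. So this one extends to a diffeomorphism $S(I)\cong S^N$. Thus
$R$ is a system in $C'$, and $\zk\simeq X(R,N)$.

\emph{Step 2: comparison with $Q$.} Let
$Q^+_S=N_{2n\delta}(\wh Q_S)\times([-1,1]^{2|\Gamma|})^S$. The system $Q^+$
contains both $Q$ and $R$. By~\eqref{EDual} the inclusion
$X(Q^+,N)\subset X(Q,N)$ is a homotopy equivalence. For $l\in[2n]$ define
\[
j_l\colon C\to S(\Gamma),\qquad j_l(y)=\sum_c\sqrt{\mu_c(y)}\,e_{c,l},
\]
and write $j=j_1$. Applied in each coordinate, $j$ maps $\wh Q_S$ to $\wh R_S$.
Since $\|\beta j(y)-y\|\leq\delta$, the composite
$\wh Q_S\to\wh R_S\subset\wh Q_S^+$ is a homotopy equivalence. If $J_S$ is the
mapping cone of $j\colon\wh Q_S\to\wh R_S$, it follows that
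\begin{equation}\label{ESplit}
\tilde H^*(\wh R_S)\cong\tilde H^*(\wh Q^+_S)\oplus\tilde H^*(J_S).
\end{equation}

\emph{Step 3: the inclusion $D_S(R)\subset\wh R_S$ factors through $j$ up to
homotopy.} Let $k=|S|$. For $k=1$ the domain is empty, so assume $k\geq2$.

Suppose that $z\in S(\tau_l(y))$ with $l<2n$. Rotate $z$ to the orthogonal vector
$j_{l+1}\beta(z)$, and rotate that to $j\beta(z)$. This path stays in
$S(\tau_{l+1}(y))$ and does not depend on $y$. Hence the inclusion of
$A_l=\bigcup_{y\in C}S(\tau_l(y))$ in $A_{l+1}$ is homotopic to a map through the
cube $C$, and is nullhomotopic. So there is a map $r\colon C'\to A_{2k-1}$ that is
the identity on $A_{2k-2}$.

We now deform $D_S(R)$ in three stages.
\begin{itemize}
\item[(i)] Apply the linear homotopy from the identity to $r$ in each coordinate.
This preserves $D_S(R)$. It carries every point into a product
$\prod_{i\in S}S(\tau_{2k-1}(y_i))$ with $y\in\wh Q_S$.
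\item[(ii)] Apply the rotations above with $l=2k-1$. They stay in $R_S$ and end at
$j(y')$, where $y'\in N_{(2k-1)\delta}(\wh Q_S)$ depends continuously on the
point.
\item[(iii)] Retract this neighbourhood onto $\wh Q_S$. The map $j$ sends the
whole neighbourhood into $R_S$.
\end{itemize}
This proves the claim.

\emph{Step 4: the splitting.} By Step 3, the map $\wh R_S\to J_S$ extends over
$\wh R_S/D_S(R)$. Apply Lemma~\ref{LCone} to $X(R,N)_S\subset X(R,N)_S^\fr$, to
get a map $V_S\to X(R,N)_S$ with $V_S$ of stable type
$\Sigma^{N|S|-1}\D(\wh R_S/D_S(R))$. Dualising the extension gives a map
$W_S\to V_S$ from a suspension of stable type $\Sigma^{N|S|-1}\D J_S$. Consider
\[
X(Q^+,N)\vee\bigvee_SW_S\longrightarrow X(R,N).
\]
It respects the filtration by subsets of $[n]$. On the quotient indexed by $S$ it
induces the isomorphism~\eqref{ESplit}. It is therefore a homology isomorphism of
simply connected spaces.
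\end{proof}

\subsection{Layered systems and Whitehead products}

\begin{definition}
A system is \emph{layered} if there are coordinate functions $\lambda_S$ on $\R^d$
with the following properties. For $x\in Q_S\sm D_S$ and $i\in S$ we have
$\lambda_S(x_i)>0$. For $x\in Q_S$, $i\in S$ and $S'\not\subseteq S$ we have
$\lambda_{S'}(x_i)=0$.
\end{definition}

Layered systems can be built by induction on $S$, using new coordinates at each
step. Suppose that the sets $Q_{S'}$, $S'\subsetneq S$, have been chosen, and that
a map $D_S\to E$ to a finite complex is given. Form $D_S$ using a cube $C$ in the
coordinates introduced for the proper subsets of $S$. Let $L\supset D_S$ be a
simplicial mapping cylinder, with barycentric embedding $b$. Choose a
semialgebraic function $\lambda\geq0$ on $L$ that vanishes exactly on $D_S$.
Extend the inclusion of $D_S$ to a semialgebraic map $L\to C^S$, and append the
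new coordinates $(\lambda,\lambda b)$ to each of its $|S|$ components. Let $Q_S$
be the image and let $\lambda_S$ be the first new coordinate. Then
\begin{equation}\label{EBuild}
\wh Q_S\simeq E\quad\text{under }D_S.
\end{equation}

For a layered system put
\[
O_S=\{x\in(\R^N)^S\mid\lambda_S(x_i)>0\text{ for all }i\in S\},\qquad
P_S=O_S\sm Q_S.
\]
The set $O_S$ is convex and open, and $X_S^\fr=X_S\cup O_S$ with
$X_S\cap O_S=P_S$. We call a homotopy class of $X_S$ \emph{$S$-local} if it comes
from $P_S$. For example, a small sphere linking $Q_S$ at a smooth point of
$Q_S\sm D_S$ is $S$-local.

\begin{lemma}\label{LLocal}
In a layered system the following hold.
\begin{itemize}
\item[(i)] A class in $\pi_i(X_S)$, $i\leq N|S|+O(1)$, that vanishes in $X_S^\fr$
is $S$-local.
\item[(ii)] If $S\cap S'=\emptyset$, then the Whitehead product of an $S$-local
class and an $S'$-local class vanishes in $X^\fr_{S\cup S'}$.
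\item[(iii)] An $S$-local class is killed by $\rho_i$ for each $i\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The pair $(O_S,P_S)$ is $(N|S|-O(1))$-connected, and $(X_S,P_S)$ is
$(N-O(1))$-connected. So $\pi_{i+1}(O_S,P_S)\to\pi_{i+1}(X^\fr_S,X_S)$ is onto by
homotopy excision.

(ii) We claim that $P_S\times P_{S'}\subset X^\fr_{S\cup S'}$. Only the sets $Q_R$
with $R\subsetneq S\cup S'$ meeting both $S$ and $S'$ need checking. Such an $R$
fails to contain one of them, say $S'$. For $i\in R\cap S'$, the function
$\lambda_{S'}(x_i)$ vanishes on $Q_R$ and is positive on $P_S\times P_{S'}$. This
proves the claim. The restriction to $P_S\times\{x'\}$ is homotopic to the
inclusion of $P_S$: choose $x'$ with all its coordinates outside $\R^d$, and move
them to $\infty$. The same holds for the other factor. So the wedge of the two
classes extends over the product.

(iii) The set $\rho_i(O_S)$ is convex and lies in $X$.
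\end{proof}

\section{A Specific Application: Ganea's Conjecture}

Fix a prime $p$ and $m\geq2$. Put $n=p(m+1)$ and $q=N-2$, where $N$ is large and
odd. Homology has coefficients in $\Fp$, and signs follow the Koszul rule.

\subsection{The fat wedge and its curvature}

Let $T=(S^q)^n$, and let $Y\subset T$ consist of the points with at most $m$
coordinates away from the basepoint. Put $U=H_*(\Omega Y)$. By Porter~\cite{Po},
$\Omega Y\simeq\Omega T\times\Omega Z$, where the homotopy fibre $Z$ of $Y\to T$
is a wedge of spheres of dimensions $(q-1)\ell+m$ with $\ell\geq m+1$. This gives
the following facts.
\begin{itemize}
\item[(U1)] $U$ vanishes outside the degrees $(q-1)\ell+j(m-1)$ with $j\geq0$ and
$\ell\geq j(m+1)$.
\item[(U2)] $\Sigma\Omega Y$ is a wedge of spheres, and hence so is $F_m(Y)$.
\item[(U3)] The attaching maps $w_S$, $|S|=m+1$, of the $q(m+1)$-cells of $T$ form
a basis of the bottom homotopy group of $Z$. So their Hurewicz images generate a
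free associative subalgebra of $U$.
\end{itemize}
We use one symbol for a homotopy class and the Hurewicz image of its adjoint. Let
$x_i$ be the inclusion of the $i$-th sphere. Let
$\Lambda=H^*(T)=\Lambda(\theta_1,\dots,\theta_n)$, with $\theta_i$ in degree $-q$.
Write $\theta_S$ for the monomials, and $\Lambda^k$ for the span of those with
$|S|=k$. Define elements of $U\otimes\Lambda$, of degrees $-1$ and $-2$, by
\[
x=\sum_ix_i\otimes\theta_i,\qquad w=\sum_{|S|=m+1}w_S\otimes\theta_S.
\]

\begin{lemma}\label{LBianchi}
For a suitable choice of signs of the $w_S$, we have $x^2=0$ and $xw=wx$.
\end{lemma}

\begin{proof}
The shuffle map shows that the chain coalgebras of $T$ and of its subcomplexes are
weakly equivalent to their homology coalgebras. By Adams's theorem~\cite{Ad}, the
chain algebra of $\Omega T$ is then modelled by the free algebra $\mathcal A(T)$
on generators $u_S$ of degree $q|S|-1$, in which $\sum u_S\otimes\theta_S$
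satisfies $du+u^2=0$. The subalgebra $\mathcal A(Y)$ generated by the $u_S$ with
$|S|\leq m$ models $\Omega Y$.

Now take $u=\sum_{|S|\leq m}u_S\otimes\theta_S$ and $\omega=du+u^2$. The
components of $\omega$ in $\Lambda^k$ vanish for $k\leq m$. The case $k=2$ gives
$x^2=0$. The $\theta_S$-component with $|S|=m+1$ is the boundary of $\pm u_S$ in
$\mathcal A(T)$, so it represents $\pm w_S$. The $\Lambda^{m+2}$-component of the
identity $d\omega=\omega u-u\omega$ gives $xw=wx$.
\end{proof}

In particular the $x_i$ commute. They generate a polynomial subalgebra
$U_0\cong H_*(\Omega T)$ of $U$.

Let $Y'=Y\vee\bigvee_{k=1}^nS_k$, where $S_k$ is a sphere of dimension
$q(n-1)-2p+2$. Let $t_k$ be the inclusion of $S_k$. Let $\rho_i$ be the retraction
of $Y'$ that collapses the $i$-th coordinate of $Y$ and the spheres $S_k$ with
$k\neq i$. Put $t=\sum_kt_k\otimes\theta_{[n]\sm k}$, and define
$a\in H_{qn-2p}(\Omega Y')$ by
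\begin{equation}\label{Ea}
a\otimes\theta_{[n]}=w^p+xt+tx.
\end{equation}

\begin{lemma}\label{LLie}
The class $a$ is the Hurewicz image of a homotopy class $\alpha$ of $Y'$. This
class is an integral combination of the Whitehead products $[x_k,t_k]$ and of
iterated Whitehead products of $w_{S_1},\dots,w_{S_p}$, where
$[n]=S_1\sqcup\dots\sqcup S_p$.
\end{lemma}

\begin{proof}
The elements $y_S=w_S\otimes\theta_S$ have even degree and square zero. By
Jacobson's formula~\cite[Ch.~V, \S7]{Ja}, the difference
$(\sum y_S)^p-\sum y_S^p$ is a Lie polynomial of degree $p$ in the $y_S$. Its
monomials vanish unless the sets $S$ in them are disjoint. Also $xt+tx$ is a
graded commutator. Finally, Whitehead products go to graded commutators, up to
sign.
\end{proof}

\subsection{Cancelling the linear part of the Hopf invariant}

\begin{proposition}\label{PSection}
There is a section $s$ of $G_m(Y')\to Y'$ that commutes with each $\rho_i$ up to
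homotopy, and for which $h(a)=0$.
\end{proposition}

\begin{proof}
The fibres $F_m(Y)$ and $F_m(Y')$ are $(q(m+1)-2)$-connected, and $\dim Y=qm$. So
over $Y$ a section exists and is unique up to homotopy. By uniqueness it commutes
with the $\rho_i$. It defines $h\colon U\to M=\Sigma^{m-1}\bar U^{\otimes(m+1)}$,
which we tensor with $\Lambda$.

By connectivity $h(x)=0$. The coefficients of $z=h(w)$ lie in the lowest degree of
$M$, which is spanned by the tensors $x_{i_0}\otimes\dots\otimes x_{i_m}$.
Lemmas~\ref{LCrossed} and~\ref{LBianchi} give
\[
x\cdot z=h(xw-wx)=0.
\]
The classes $x_i$ and $w_S$ are primitive. So $x$ and $w$ act as $\sum_jx^{(j)}$
and $\sum_jw^{(j)}$, where the superscript denotes left multiplication in the
$j$-th tensor factor. Operators in different factors commute in the graded sense.
The terms $x^{(j)}z$ lie in different graded summands of the tensor power, so each
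of them is zero.

The Koszul complex $(U_0\otimes\Lambda,x)$ is exact except at
$1\otimes\theta_{[n]}$. Hence $z=x^{(j)}z_j$ for a unique
$z_j\in\Sigma^{m-1}U^{\otimes(m+1)}\otimes\Lambda^m$ whose $j$-th factor is $1$.
For $l\neq j$ we have $x^{(j)}x^{(l)}z_j=-x^{(l)}z=0$. Since $m+1<n$, exactness
gives $x^{(l)}z_j=0$. Put
\[
\xi=\sum_jw^{(j)}z_j\in M\otimes\Lambda^{2m+1}.
\]
Using $xw=wx$ in the $j$-th factor, we obtain
\[
x\cdot\xi=\sum_jx^{(j)}w^{(j)}z_j=\sum_jw^{(j)}x^{(j)}z_j=w\cdot z.
\]
Therefore
\begin{equation}\label{EKey}
h(w^p)=w^{p-1}\cdot z=x\cdot(w^{p-2}\cdot\xi).
\end{equation}

Since $(p-2)(m+1)+2m+1=n-1$, we can write
$-w^{p-2}\cdot\xi=\sum_k\delta_k\otimes\theta_{[n]\sm k}$. In each of $x$ and $w$,
the coefficient of $\theta_S$ is killed by $\rho_i$ for $i\in S$ and is fixed by
$\rho_i$ for $i\notin S$. This property passes to $z$, $z_j$, $\xi$ and
$w^{p-2}\cdot\xi$. By (U2), $\delta_k$ is the Hurewicz image of a class $d_k$ in
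$\pi_*(F_m(Y))$, of the same dimension as $S_k$. Replacing $d_k$ by
$\rho_k\prod_{i\neq k}(1-\rho_i)d_k$, we may assume that $\rho_kd_k=d_k$ and that
$\rho_id_k=0$ for $i\neq k$.

Extend the section over $S_k$ by $\iota d_k+\tilde t_k$. It still commutes with
the $\rho_i$, and now $h(t_k)=\delta_k$. So
\[
h(xt+tx)=x\cdot h(t)=-x\cdot(w^{p-2}\cdot\xi),
\]
which cancels~\eqref{EKey}.
\end{proof}

\subsection{The system}

Using~\eqref{EBuild}, choose a layered system on the proper subsets of $[n]$ as
follows. It does not depend on $N$.
\begin{itemize}
\item If $|S|=1$, then $Q_S$ is a round circle.
\item If $2\leq|S|\leq m$, then $Q_S=\emptyset$.
\item If $m<|S|<n-1$, then $\wh Q_S$ is contractible.
\item If $|S|=n-1$, then $\wh Q_S$ is the mapping cylinder of the constant map
$D_S\to S^{2n+2p-5}$.
\end{itemize}
This already determines $X_<=X_{<[n]}$, $X^\fr=X^\fr_{[n]}$ and $D=D_{[n]}$.

A sphere linking $Q_{\{i\}}$ gives an equivalence $S^q\to X_{\{i\}}$, and
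$X_S=\prod_{i\in S}X_{\{i\}}$ for $|S|\leq m$. So we get a map $Y\to X_<$. Map
$S_k$ to a small sphere in $X_{[n]\sm k}$ that links the top cell of
$S^{2n+2p-5}$; the dimensions agree. By~\eqref{EDual}, the resulting map
$Y'\to X_<$ is a homology isomorphism on each filtration quotient, so it is a
homotopy equivalence. By Lemma~\ref{LLocal}(iii) it commutes with the $\rho_i$ up
to homotopy. We identify $Y'$ with $X_<$.

The classes $x_k$ and $t_k$ are local. The class $w_S$ vanishes in
$X_S^\fr=\prod_{i\in S}X_{\{i\}}$, so it is $S$-local. By parts (i) and (ii) of
Lemma~\ref{LLocal}, used alternately, every Whitehead product in
Lemma~\ref{LLie} vanishes in $X^\fr$. Thus $\alpha$ lifts to a class
$\hat\alpha\in\pi_e(\Phi^\fr)$, where $e=qn-2p+1$ and $\Phi^\fr$ is the homotopy
fibre of $X_<\to X^\fr$. By Lemma~\ref{LCone} and~\eqref{EDual},
\[
H_e(\Phi^\fr)\cong H_{e+1}(X^\fr,X_<)\cong H^\nu(D),\qquad\nu=2n+2p-3.
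\]
The last group is finite and independent of $N$. So there is one class
$\chi\in H^\nu(D)$ that is the Hurewicz image of $\hat\alpha$ for infinitely many
odd $N$. From now on $N$ is a large one of these.

Let $E$ be a finite skeleton of $K(\Fp,\nu)$ of dimension at least
$\max\{2\nu,\dim D\}$. Represent $\chi$ by a map $D\to E$, and use it to define
$Q_{[n]}$ by~\eqref{EBuild}. Put $X=X(Q,N)$. By Lemma~\ref{LCone}
and~\eqref{EDual},
\[
X\simeq Y'\cup_\varphi CV,\qquad V\simeq\Sigma^{e+\nu}\D E\ \text{ stably}.
\]
Let $v\in H_e(V)$ correspond to the fundamental class in $H^\nu(E)$.

\begin{lemma}\label{LAttach}
We have $\rho_i\circ\varphi\simeq\ast$ for all $i$, and $\varphi^\flat_*$ takes the
desuspension of $v$ to $a$.
\end{lemma}

\begin{proof}
The map $\rho_i\colon X_<\to X_<$ extends over $X$, which gives the first claim.
Since $X\subset X^\fr$, the map $\varphi$ factors through $\Phi^\fr$. By the
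naturality of~\eqref{EDual}, it sends $v$ to $\chi$, which is the Hurewicz image
of $\hat\alpha$. As $\Phi^\fr$ is $(e-O(1))$-connected, the homology suspension
$H_{e-1}(\Omega\Phi^\fr)\to H_e(\Phi^\fr)$ is an isomorphism. The second claim
follows.
\end{proof}

\subsection{The two bounds}

\begin{proposition}\label{PLower}
We have $\cat(X)=m+1$.
\end{proposition}

\begin{proof}
Since $\cat(Y')\leq m$, we have $\cat(X)\leq m+1$. The retractions onto the spaces
$X_{\{i\}}$ give a map $f\colon X\to T$ that extends the inclusion of $Y$. Suppose
that $\cat(X)\leq m$. By Lemma~\ref{LCompress}, $f$ deforms to a map
$g\colon X\to Y$. The inclusion $Y\to T$ is $(q(m+1)-1)$-connected and
$\dim Y=qm$, so $g|_Y$ is homotopic to the identity.

The degree of $t_k$ is $(q-1)(n-1)+p(m-1)$. Suppose that it equals
$(q-1)\ell+j(m-1)$ with $\ell\geq j(m+1)$. As $q$ is large, $\ell\leq n-1$, and so
$j<p$. The second number is then smaller than the first, which is absurd. By (U1),
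it follows that $(\Omega g)_*t_k=0$. Hence
\[
(\Omega g)_*a\otimes\theta_{[n]}=w^p=
\sum_{[n]=S_1\sqcup\dots\sqcup S_p}\pm\,w_{S_1}\cdots w_{S_p}\otimes\theta_{[n]},
\]
where the sum is over ordered partitions. This is non-zero by (U3). But $a$
vanishes in $H_*(\Omega X)$ by Lemma~\ref{LAttach}, a contradiction.
\end{proof}

\begin{proposition}\label{PUpper}
For the section $s$ of Proposition~\ref{PSection}, $\Sigma H_s(\varphi)$ is
nullhomotopic.
\end{proposition}

\begin{proof}
Put $H=H_s(\varphi)$ and $F=F_m(Y')$. Let $F_S$ be the image of
$\prod_{i\notin S}\rho_i$ on $F$. Let $\wh F_S$ be its quotient by the union of
the $F_{S'}$ with $S'\subsetneq S$, and let $r_S\colon F\to F_S\to\wh F_S$ be the
projection. The $\rho_i$ are commuting idempotents, so the sum of the maps
$\Sigma r_S$ is an equivalence $\Sigma F\to\bigvee_S\Sigma\wh F_S$. Since
$\Sigma H$ is a co-$H$-map, it suffices to show that every $r_S\circ H$ is
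nullhomotopic. For $S\neq[n]$ this follows from
$\rho_i\circ H=H_s(\rho_i\circ\varphi)\simeq\ast$.

Let $\wh F=\wh F_{[n]}$. The cobar model of $Y'$, over $\mathbb Z$ as well as over
$\Fp$, has generators $u_S$ and $t_k$. They involve the indices in $S$ and in
$[n]\sm k$ respectively. A generator that involves $\ell$ indices has degree at
least $(q-1)\ell$. The homology of $\wh F$ comes from tensors that involve all $n$
indices, so it vanishes below degree $(q-1)n+m$. Hence $\wh F$ is
$(e-n)$-connected. As $V$ has the homotopy type of an $e$-dimensional complex,
\[
[V,\wh F]\cong\{V,\wh F\}\cong\pi^s_{e+\nu}(E\wedge\wh F).
\]
The fundamental class is a $2\nu$-connected map of spectra
$\Sigma^\infty E\to\Sigma^\nu H\Fp$, and $\nu>n$. So it induces an injection
\[
\pi^s_{e+\nu}(E\wedge\wh F)\longrightarrow H_e(\wh F),
\]
which sends a map to its value on $v$. By Lemmas~\ref{LCrossed}
and~\ref{LAttach}, the value of $r_{[n]}\circ H$ on $v$ is the image of $h(a)$.
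This is zero by Proposition~\ref{PSection}.
\end{proof}

\subsection{Proof of Theorem~\ref{TMain}}

Take $N$ large enough for Proposition~\ref{PRealise} to apply to $Q$. We obtain a
complex $K$, as neighbourly as we wish, with
\[
\zk\simeq X\vee W\simeq(Y'\vee W)\cup_\varphi CV.
\]
As $W$ is a suspension, Proposition~\ref{PLower} gives $\cat(\zk)=m+1$. Extend $s$
over $W$ by the canonical lift. The Hopf invariant of $\varphi$ in $Y'\vee W$ is
the image of $H_s(\varphi)$, so its suspension is nullhomotopic by
Proposition~\ref{PUpper}. Lemma~\ref{LIwase} now gives
$\cat(\zk\times B)\leq m+\cat(B)$. For $B=S^r$ this is an equality, since $\zk$ is
a retract of the product.\qed

\section{Further Applications}

\subsection{Joins}

If $L$ is not a simplex, then $\mathcal Z_L$ has as a retract the sphere defined
by a missing face. So $\cat(\mathcal Z_L)\geq1$. If $L$ is the boundary of a
simplex, then $\mathcal Z_L$ is a sphere. Corollary~\ref{CJoin} follows by taking
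$B=\mathcal Z_L$ in Theorem~\ref{TMain}.

\subsection{Stable lower bounds}

We prove Theorem~\ref{TStable}(1). Category weight is superadditive under
products, and the weight of a non-zero class is at most the category~\cite{Ru}.
Suppose that a non-zero class on $\zk$ had weight at least $m+1$. Its external
product with the fundamental cohomotopy class of $S^r$ would be a non-zero class
of weight at least $m+2$ on $\zk\times S^r$. This contradicts
Theorem~\ref{TMain}.

Vandembroucq~\cite{Va} proved that $\Qcat(A\times S^r)=\Qcat(A)+1$. Since
$\Qcat\leq\cat$, we get $\Qcat(\zk)\leq m$. The module category over a field lies
between the cup length and $\Qcat$~\cite{HL,SST}. The product
$\theta_1\cdots\theta_m$ is non-zero in $H^*(\zk;\Fp)$. Hence
$\Mcat(\zk;\Fp)=\Qcat(\zk)=m$.

\subsection{Hess's theorem in positive characteristic}

Recall from~\cite{HL} that $\Acat(X;\Fp)\leq m$ means that a free minimal model of
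$C^*(X;\Fp)$ is a homotopy retract, as a differential algebra, of its quotient by
the words of length greater than $m$. One has $\Acat\leq\cat$, and $\Acat$ does
not increase on passing to a retract. So the following completes the proof of
Theorem~\ref{TStable}.

\begin{proposition}\label{PAcat}
The space $X$ of Section 4 has $\Acat(X;\Fp)>m$.
\end{proposition}

\begin{proof}
Suppose not. Dualise and apply the cobar construction. Then a free model
$\mathcal A(X)$ of $C_*(\Omega X)$ is a homotopy retract of $\Omega\mathcal C$,
where $\mathcal C$ is a differential coalgebra whose reduced diagonal
$\bar\Delta^{(m+1)}$ into $m+1$ factors is zero. The map $f\colon X\to T$ and the
quasi-isomorphism $\mathcal A(T)\to U_0$ give a twisting cochain
$\tau\colon\mathcal C\to\bar U_0$.

Give $u_S$ the \emph{excess} $|S|-1$, so that the differential lowers excess by
one. The algebras $\mathcal A(Y)$ and $\mathcal A(T)$ agree in excess at most
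$m-1$. So the kernel of $\mathcal A(Y)\to U_0$ has no homology in excess at most
$m-2$. Choose a linear section $\sigma_1$ of excess zero. By induction there are
maps
\[
\sigma_j\colon\bar U_0^{\otimes j}\to\mathcal A(Y),\qquad j\leq m,
\]
with values of excess $j-1$, that satisfy the first $m$ identities of an
$A_\infty$-morphism. Indeed, the obstruction to $\sigma_j$ is a cycle of excess
$j-2$ in the kernel. As $\bar\Delta^{(m+1)}=0$, the sum
$\sum_{j\leq m}\sigma_j\circ\tau^{\otimes j}\circ\bar\Delta^{(j)}$, with the usual
signs, is a twisting cochain that lifts $\tau$.

We thus obtain an algebra map $g\colon\mathcal A(X)\to\mathcal A(Y)$ that lifts
$f$ up to homotopy. The generators of $\mathcal A(Y)$ have degree less than $qm$,
and $\mathcal A(Y)\to U_0$ is a homology isomorphism below degree $q(m+1)-2$. So
the restriction of $g$ to $\mathcal A(Y)$ is homotopic to the identity. As in
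Proposition~\ref{PLower}, it follows that $g_*t_k=0$ and $g_*a\neq0$. This is
impossible, since $a$ vanishes in $H_*(\Omega X)$.
\end{proof}

\begin{remark}\label{RNd}
It is asserted in~\cite{Nd1} that $\Acat$ satisfies Ganea's formula over any
field, and in~\cite{Nd2} that $\Acat$ and $\Mcat$ agree on spaces.
Theorems~\ref{TMain} and~\ref{TStable}(2) are incompatible with both assertions in
positive characteristic. We have not traced the discrepancy to a particular step
in those papers, and no result of theirs is used here. There is no conflict with
Hess's theorem: $w^p$ is a Lie element only modulo $p$, so the construction has no
rational counterpart.
\end{remark}

\end{document}
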